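\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{tmain}{Theorem~\ref{t:main}}
\newtheorem*{tcrit}{Theorem~\ref{t:critical}}
\newtheorem*{tedge}{Theorem~\ref{t:edge}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\iG}{\mathcal{G}}
\newcommand{\iM}{\mathcal{M}}
\newcommand{\iT}{\mathcal{T}}
\newcommand{\iW}{\mathcal{W}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hC}{\widehat{C}}
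\newcommand{\hK}{\widehat{K}}

\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Subsets with prescribed dimensions of microsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A78, 28A80; Secondary 28A05, 37B10}
\keywords{microset, weak tangent, Hausdorff dimension, Assouad dimension, lower dimension, analytic set}

\begin{abstract}
For a compact set $C\subset\R^d$ let $\Delta(C)$ be the set of Hausdorff dimensions of its microsets. Balka, Elekes, and Kiss asked which sets occur as $\Delta(C)$ when $C$ runs over the compact subsets of a given compact set $K$.

We prove that every analytic set with minimum $a\geq 0$ and maximum $b$ occurs, provided that $b$ is below the Assouad dimension of $K$, and $a$ is zero or below the lower dimension of $K$. If $0<a<d-2$, then the part of a microset lying on the boundary of the unit cube has to be disregarded. For every $K$ this gives a necessary and sufficient condition, valid whenever $(a,b)$ avoids a single monotone curve determined by $K$.

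Both reservations are needed. On the curve a prescribed analytic set can be forced into $\Delta(C)$, and in $\R^3$ the edges of the cube can create dimensions that cannot be removed.
\end{abstract}
\maketitle

\section{Introduction}

Microsets, which go back to Furstenberg \cite{Fu}, are the pictures that appear in the limit when a compact set is magnified at varying places and scales. We study how far their dimensions can be controlled by passing to a subset. Notions not defined here are collected in Section~\ref{s:prelim}.

\begin{definition}
Let $Q=[0,1]^d$ and $Q^\circ=(0,1)^d$. A \emph{magnification} is a map $x\mapsto\lambda x+u$ of $\R^d$ with ratio $\lambda\geq1$. A compact set $E$ meeting $Q^\circ$ is a \emph{microset} of the compact set $C\subset\R^d$ if $\psi_n(C)\cap Q\to E$ in the Hausdorff metric for some magnifications $\psi_n$.
\end{definition}

\begin{notation}
Let $\iM_C$ be the family of microsets of $C$, and put
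\[
\Delta(C)=\{\dim_H E: E\in\iM_C\},\qquad \Delta^\circ(C)=\{\dim_H(E\cap Q^\circ):E\in\iM_C\}.
\]
We call a non-empty set $A\subset[0,\infty)$ \emph{admissible} if it is analytic and has a minimum and a maximum.
\end{notation}

The endpoints of $\Delta(C)$ are the lower dimension $\dim_L C$ and the Assouad dimension $\dim_A C$. For the minimum see \cite[Theorem~1.1]{FHKY}, and for the maximum see \cite[Theorem~5.1]{Fu} and \cite[Proposition~5.7]{KOR}.

\begin{theorem}[Fraser--Howroyd--K\"aenm\"aki--Yu, Furstenberg, K\"aenm\"aki--Ojala--Rossi]\label{t:minmax}
Every non-empty compact set $C\subset\R^d$ satisfies $\min\Delta(C)=\dim_L C$ and $\max\Delta(C)=\dim_A C$.
\end{theorem}

Extending a result of \cite{FHKY} on $F_\sigma$ sets, Balka, Elekes, and Kiss \cite[Theorem~3.12]{BEK} determined what can happen between the endpoints.

\begin{theorem}[Balka--Elekes--Kiss]\label{t:BEK}
A set $A\subset[0,d]$ equals $\Delta(C)$ for some non-empty compact set $C\subset\R^d$ if and only if $A$ is admissible.
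\end{theorem}

They then posed the relative version \cite[Problem~5.1]{BEK}. They called it the most ambitious of their problems and offered no conjecture for the answer.

\begin{problem}[Balka--Elekes--Kiss]\label{p:BEK}
Given a compact set $K\subset\R^d$, which sets are of the form $\Delta(C)$ with $C\subset K$ compact?
\end{problem}

The closest earlier results that we know of prescribe one endpoint of $\Delta(C)$. Chen, Wu, and Wu \cite{CWW} found subsets of $K$ of any Assouad dimension up to $\dim_A K$, and subsets of any lower dimension up to $\dim_L K$. The first of these results was also proved by Wang and Wen \cite{WW}. The constructions in \cite{BEK,FHKY} control all microsets, but they are assembled from Ahlfors regular pieces. By the following theorem from \cite{BOR}, such pieces may be unavailable in $K$, even after magnification.

\begin{theorem}[Balka--Orgov\'anyi--Rutar]\label{t:BOR}
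For every $\alpha\in[0,d)$ there is a compact set $K\subset\R^d$ with $\dim_A K=\alpha$ none of whose microsets contains an Ahlfors regular set of positive dimension.
\end{theorem}

Nevertheless, we prove in Section~\ref{s:main} that below the two natural thresholds every admissible set occurs inside every compact set.

\begin{tmain}[Main Theorem]
Let $K\subset\R^d$ be a non-empty compact set, and let $A$ be admissible with $a=\min A$ and $b=\max A$. Assume that $b<\dim_A K$, and that $a=0$ or $a<\dim_L K$. Then there is a compact set $C\subset K$ such that
\[
\Delta^\circ(C)=A\quad\text{and}\quad A\subset\Delta(C)\subset A\cup(a,d-2].
\]
If $a=0$, then $C$ is countable and $\Delta(C)=A$.
\end{tmain}

Here $(a,d-2]$ is empty if $a\geq d-2$, so $\Delta(C)=A$ always holds on the line and in the plane. Already the case $A=\{0,b\}$ seems to be new. The theorem extends to weak tangents of doubling metric spaces, see Remark~\ref{r:metric}.

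To turn this into a characterization, let
\[
R_K=\{(a,b)\in\R^2: a\leq\dim_L C\text{ and }b\leq\dim_A C\text{ for some compact }\emptyset\neq C\subset K\}.
\]
This region is closed under decreasing either coordinate. Hence $\partial R_K$ is a monotone curve, which meets every line of slope $1$ exactly once.

\begin{corollary}\label{c:char}
Let $K\subset\R^d$ be a non-empty compact set. Let $A\subset[0,d]$ be non-empty with $a=\inf A$ and $b=\sup A$. Assume that $(a,b)\notin\partial R_K$, or that $a=0$ and $b\neq\dim_A K$. Then the conditions below are equivalent:
\begin{enumerate}
\item $A=\Delta^\circ(C)$ for some compact set $C\subset K$;
\item $A$ is admissible and $(a,b)\in R_K$.
\end{enumerate}
If $a=0$ or $a\geq d-2$, in particular if $d\leq2$, then they are also equivalent to
\begin{enumerate}
\item[(3)] $A=\Delta(C)$ for some compact set $C\subset K$.
\end{enumerate}
\end{corollary}

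This answers Problem~\ref{p:BEK} with two reservations: the critical curve is excluded, and for $0<a<d-2$ the boundary of $Q$ is disregarded. In Section~\ref{s:sharp} we show that the corollary fails without either of them. On the curve the endpoints of an admissible set no longer decide whether it occurs, and neither strict inequality in the Main Theorem can be relaxed.

\begin{tcrit}\leavevmode
\begin{enumerate}
\item For every admissible $B\subset(0,1/2)$ there is a compact set $K\subset\R$ with $\Delta(K)=B$ such that $B\subset\Delta(C)$ for all compact $C\subset K$ with $\dim_L C\geq\dim_L K$.
\item There is a compact set $K\subset\R$ with $0<\dim_L K<\dim_A K$ such that $\Delta(K)\subset\Delta(C)$ for all compact $C\subset K$ with $\dim_A C=\dim_A K$.
\end{enumerate}
\end{tcrit}

\begin{tedge}
There is a compact set $K\subset\R^3$ with $\dim_L K\geq1$ and $\dim_A K>3/2$ such that $\Delta(C)\neq\{1/4,3/2\}$ for all compact $C\subset K$.
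\end{tedge}

The main difficulty is already present for $A=\{0,b\}$. What one can find in $K$ are tall finite trees that branch at most levels, but are interrupted by arbitrarily long stretches without branching. Seen from a suitable distance, these stretches produce microsets of intermediate dimension. We enlarge these microsets instead of removing them. In front of each stretch we attach finite side trees, which in the limit raise the dimension back to exactly $b$. Analytic sets are then encoded by switching the branching on and off, an idea taken from \cite{BEK}. The resulting finite sets are placed in $K$ at well separated scales, in the spirit of \cite{CWW,FHKY}.

Some questions that remain are listed in Section~\ref{s:open}.

\section{Preliminaries}\label{s:prelim}

We use the maximum norm on $\R^d$, write $B(x,r)$ for closed balls, and denote the standard basis by $e_1,\dots,e_d$. Let $N_r(X)$ be the least number of balls of radius $r$ covering $X$. The \emph{Assouad dimension} of a non-empty compact set $X$ is the infimum of those $s$ for which there is a $c>0$ with
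\[
N_r(X\cap B(x,R))\leq c(R/r)^s\quad\text{for all }x\in X\text{ and }0<r<R<1.
\]
Its \emph{lower dimension} is the supremum of those $s\geq0$ for which the reverse inequality holds with some $c>0$. We have $\dim_H X\leq\dim_A X$. See \cite{Fa,Fr} for background.

For closed sets we write $X_n\to X$ if $\dist(y,X_n)\to\dist(y,X)$ for all $y\in\R^d$, where $\dist(y,\emptyset)=\infty$. Every sequence has a convergent subsequence. If $X\neq\emptyset$, then the distance functions converge locally uniformly.

\begin{definition}
A \emph{blow-up} of a tuple $(X_1,\dots,X_k)$ of closed sets is a tuple of limits $\lim_n\psi_n(X_i)$, taken along one sequence of magnifications $\psi_n$.
\end{definition}

By a diagonal argument, a blow-up of a blow-up is a blow-up. If $\psi_n(C)\to\hC$ and $\psi_n(C)\cap Q\to E$, then
\begin{equation}\label{e:sandwich}
\hC\cap Q^\circ\subset E\subset\hC\cap Q.
\end{equation}
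Passing to subsequences, we see that every microset $E$ comes with such a blow-up $\hC$, and every blow-up meeting $Q^\circ$ comes with such a microset.

\begin{fact}\label{f:circ}
If $C\subset\R^d$ is non-empty and compact, then $\Delta^\circ(C)$ is admissible, with minimum $\dim_L C$ and maximum $\dim_A C$.
\end{fact}
\begin{proof}
Every non-empty set $\hC\cap Q^\circ$ lies in a microset and contains a homothetic copy of a microset. Every microset contains a set of this form and is covered by finitely many translates of such sets. So Theorem~\ref{t:minmax} gives the endpoints. As in \cite{BEK}, the family $\iM_C$ is $\sigma$-compact, and
$E\mapsto\dim_H(E\cap Q^\circ)=\sup_n\dim_H(E\cap[1/n,1-1/n]^d)$
is Borel by \cite[Theorem~2.1]{MM}. Hence $\Delta^\circ(C)$ is analytic.
\end{proof}

We denote the left shift on sequences by $T$ and the cylinder of a word $w$ by $[w]$. A \emph{segment} is a word formed by consecutive letters. The next lemma is \cite[Lemma~3.8]{BEK}, with the values truncated at $b$.

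\begin{lemma}[Balka--Elekes--Kiss]\label{l:phi}
For every non-empty analytic set $A\subset[0,b]$ there is a map $\varphi\colon2^{<\omega}\to[0,b]$ such that $\overline\varphi(\xi)=\lim_n\varphi(\xi\restriction n)$ exists for all $\xi\in2^\omega$, and $\overline\varphi(2^\omega)=A$.
\end{lemma}

\begin{fact}\label{f:round}
For any reals $\kappa_j\geq1$ $(j\in\omega)$ there are positive integers $k_j$ with
\begin{equation}\label{e:round}
\frac12<\prod_{j\in I}\frac{k_j}{\kappa_j}<2\quad\text{for every finite interval }I\subset\omega.
\end{equation}
\end{fact}
\begin{proof}
Let $k_0\cdots k_j$ be the largest power of $2$ not exceeding $\kappa_0\cdots\kappa_j$.
\end{proof}

Our trees are rooted and locally finite. They have either no leaves or all leaves at the same level. The level of a vertex $v$ is $|v|$, and $\iT[v]$ is the subtree of $\iT$ rooted at $v$. A vertex \emph{branches} if it has at least two children. A tree is \emph{uniform} if vertices of the same level have the same number of children.

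\begin{definition}
Let $0<\rho<1$. A \emph{$\rho$-embedding} of a tree assigns to each vertex a ball $B_v=B(z_v,r_v)$, where $r_v=r\rho^{|v|}$ for some $r>0$. We require that the balls of the children of $v$ lie in $B_v$ and that their centers are at least $4\rho r_v$ apart. If the tree is infinite, the \emph{limit set} is $\bigcap_n\bigcup_{|v|=n}B_v$. Its points correspond to the \emph{rays}, that is, the infinite paths from the root.
\end{definition}

Distinct balls of level $n$ are at distance at least $2r\rho^n$. If $\Gamma$ is an infinite uniform tree, then by the mass distribution principle the limit set of any $\rho$-embedding has Hausdorff dimension
\begin{equation}\label{e:dimtree}
\dim\Gamma=\liminf_{n\to\infty}\frac{\log\#\{v\in\Gamma:|v|=n\}}{n\log(1/\rho)}.
\end{equation}

\section{Dimensions of microsets of subsets}\label{s:main}

This section contains the proof of Theorem~\ref{t:main}. Until its last subsection we fix a compact set $K\subset\R^d$ and an admissible set $A$ whose maximum $b$ satisfies $0<b<\dim_A K$. We also fix a map $\varphi$ as in Lemma~\ref{l:phi}.

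\subsection{Guarded trees in a blow-up of $K$}
Here we prove Lemma~\ref{l:words}, which supplies trees that branch heavily at most levels. A few children of each vertex, the guards, will later control what is seen on the faces of $Q$.

For $\sigma\in\{-1,0,1\}^d\setminus\{0\}$ and $\delta>0$ let
\[
V_\sigma=\{x:\sigma_ix_i>0\text{ if }\sigma_i\neq0\},\qquad
V_\sigma(\delta)=\{x:\sigma_ix_i\geq\delta\text{ if }\sigma_i\neq0\}.
\]
For closed sets $X,Y$ put $\Sigma(X,Y)=\{\sigma:(Y-X)\cap V_\sigma\neq\emptyset\}$. As the $V_\sigma$ are open cones, this set cannot grow when we pass to subsets or to limits of homothetic images of $(X,Y)$.

Consider the pairs $(F,Y)$ where $Y$ is a blow-up of $K$ and $F\subset Y$ is compact with $\dim_A F>b$. One such pair is $(K,K)$. Fix a pair minimizing $\#\Sigma(F,F)+\#\Sigma(F,Y)$, and let
\[
\Sigma_0=\Sigma(F,F),\qquad\Sigma_1=\Sigma(F,Y).
\]
By minimality, if $(F',Y')$ is a blow-up of $(F,Y)$ and $Z\subset F'$ is compact, then
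\begin{equation}\label{e:minimal}
\dim_H Z>b\quad\text{implies}\quad\Sigma(Z,Z)=\Sigma_0\text{ and }\Sigma(Z,Y')=\Sigma_1.
\end{equation}
Note also that if $\sigma\in\Sigma_0$ and $\sigma_i\neq0$, then $\pm e_i\in\Sigma_0$.

\begin{definition}
A vertex $v$ of a $\rho$-embedded tree is \emph{guarded with respect to} a closed set $W$ if its children are divided into fewer than $3^d$ \emph{guards} and at least one \emph{ordinary} child so that the following hold with $\delta=3\rho r_v$.
\begin{enumerate}
\item[(G1)] For each $\sigma\in\Sigma_0$ there is a guard $g$ with $z_g-z_{v'}\in V_\sigma(\delta)$ for all ordinary children $v'$.
\item[(G2)] If $e_i\in\Sigma_0$, then the $i$th coordinates of the centers of distinct guards differ by at least $\delta$.
\item[(G3)] For each $\sigma\in\Sigma_1$ there is a $y\in W\cap B(z_v,r_v/\rho)$ with $y-z_{v'}\in V_\sigma(\delta)$ for all ordinary children $v'$.
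\end{enumerate}
Given $s$ and $\rho$, a \emph{realization} of a word $w\in2^n$ is a $\rho$-embedded tree of height $n$, with centers in $F$ and root radius at most $2$, with the following property. If $w(j)=1$, then every vertex of level $j$ has at least $\rho^{-s}$ children and is guarded with respect to $Y$.
\end{definition}

\begin{lemma}\label{l:words}
There is an $s>b$ with the following property. For every $\eps>0$ there are arbitrarily small $\rho>0$ and ergodic $T$-invariant probability measures $\nu$ on $2^\omega$ such that $\nu([1])>1-\eps$ and every word $w$ with $\nu([w])>0$ has a realization.
\end{lemma}
\begin{proof}
Fix $b<s<s_1<s_2<s_3<\dim_A F$. Take $M=2^m\geq4$ such that $2\cdot10^d(dm+1)\leq M^{s_3-s_2}$. By a \emph{cube tree} we mean a finite uniform tree of half-open cubes meeting $F$ with the following properties. The root has side at most $1$. The children of a cube are among its $M^d$ congruent subcubes, and their positions agree modulo $10$ in each coordinate. The \emph{branching word} $x$ of a cube tree is defined so that the vertices of level $j$ have $M^{x(j)}$ children.

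First we find cube trees by a standard pigeonholing, compare \cite{KS}. As $s_3<\dim_A F$, for infinitely many $n$ there is a cube of side at most $1$ in which at least $M^{s_3n}$ of the $M$-adic subcubes of generation $n$ meet $F$. Prune the tree of these cubes for $j=n-1,\dots,0$ in turn. In each cube of generation $j$ keep the largest class modulo $10$ of surviving children, and round their number down to a power of $2$. Of the $dm+1$ possible powers select the one accounting for the most children, and discard all other cubes of generation $j$. Each step keeps at least the proportion $M^{s_2-s_3}$ of the leaves. We obtain a cube tree whose branching word has length $n$ and average at least $s_2$.

A weak limit of the empirical measures of these words is a shift-invariant measure over a finite alphabet, with mean at least $s_2$. Every word of positive measure is the branching word of a cube tree. Some ergodic component $\nu'$ has the same two properties. By the ergodic theorem there is a $\Lambda$ such that $\nu'(\Omega)>1-\eps$, where
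\[
\Omega=\Big\{x:\sum_{j<n}x(j)\geq s_1n-\Lambda\text{ for all }n\Big\}.
\]

For each cube $v$ fix $z_v\in F\cap v$, and let $r_v$ be twice its side. Keeping only the levels of a cube tree that are divisible by $N$, we get a $\rho$-embedded tree with $\rho=M^{-N}$. We claim that the following holds for all large $N$. If a cube tree has branching word $x\restriction N$ with $x\in\Omega$, and its leaves are regarded as children of the root, then after discarding some children the root is guarded with respect to $Y$ and still has at least $\rho^{-s}$ children.

Suppose that there are counterexamples for infinitely many $N$. Magnify their roots to $[0,1)^d$, and let $\mu_N$ be the normalized counting measure on the centers of the leaves. Along a subsequence, the images of $(F,Y)$ converge to a blow-up $(F',Y')$, and $\mu_N\to\mu$ weakly. Let $Z=\supp\mu\subset F'$. Cubes of level $n\leq N$ have $\mu_N$-measure at most $M^{\Lambda-s_1n}$. So balls of radius $r$ have $\mu$-measure $O(r^{s_1})$, and sets of positive $\mu$-measure have Hausdorff dimension greater than $b$. By \eqref{e:minimal}, the following compact sets are therefore $\mu$-null:
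\begin{align*}
&\{z\in Z:Z\cap(z+V_\sigma)=\emptyset\}&&(\sigma\in\Sigma_0),\\
&\{z\in Z:Y'\cap(z+V_\sigma)=\emptyset\}&&(\sigma\in\Sigma_1),\\
&\{z\in Z:z_i=c\}&&(e_i\in\Sigma_0,\ c\in\R).
\end{align*}
Pick $z\in Z$ outside the sets of the first two kinds. For $\sigma\in\Sigma_1$ choose $y_\sigma\in Y'\cap(z+V_\sigma)$. For $\sigma\in\Sigma_0$ we have $\mu(z+V_\sigma)>0$. Hence we can successively choose points $g_\sigma\in Z\cap(z+V_\sigma)$ whose $i$th coordinates are distinct whenever $e_i\in\Sigma_0$.

There is an $\eta>0$ such that these finitely many strict inequalities hold with margin $\eta$ after all the points are moved by at most $\eta$. For large $N$ in our subsequence take as guards one leaf within $\eta$ of each $g_\sigma$, and as ordinary children all leaves within $\eta$ of $z$. Since $\rho\to0$, conditions (G1)--(G3) hold. The number of ordinary children is at least $\frac12\mu(B(z,\eta/2))M^{s_1N-\Lambda}\geq\rho^{-s}$. This contradiction proves the claim.

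Fix a large $N$ and consider the image of $\nu'$ under $x\mapsto(\mathbf 1_\Omega(T^{jN}x))_{j\in\omega}$. It is $T$-invariant and gives $[1]$ measure greater than $1-\eps$. A word $w\in2^n$ of positive measure comes from some $x\in\supp\nu'$. Take a cube tree with branching word $x\restriction nN$, and apply the claim at all vertices of the levels $jN$ with $w(j)=1$. The result is a realization of $w$. A suitable ergodic component of the image measure is the required $\nu$.
\end{proof}

\subsection{Trees whose limits have prescribed dimensions}
This subsection is combinatorial, and its outcome is Lemma~\ref{l:family}. Let $s$ be given by Lemma~\ref{l:words}. For $i\geq1$ put $\eps_i=2^{-i-i_0}$, where $i_0\geq1$ is so large that
\[
q^*=\frac{b}{\prod_{i\geq1}(1-\eps_i)}<s\quad\text{and}\quad q=q^*\Big(1-\sum_{i\geq1}(\eps_i+\eps_i^2)\Big)>0.
\]
Apply Lemma~\ref{l:words} with $\eps=\eps_1^3$, and fix $\nu$ and $\rho\leq1/4$ such that
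\begin{equation}\label{e:rho}
\rho^{-q}\geq2\cdot3^d\quad\text{and}\quad2\rho^{-q^*}+1\leq\rho^{-s}.
\end{equation}

\begin{definition}
In a \emph{marked tree} each vertex has at most $\rho^{-s}$ children, listed in some order. Either there is exactly one, called a \emph{main} child, or there are at least $3^d$ main children and at most one further \emph{side} child. The \emph{core} $\Gamma(v)$ is the tree reached from $v$ by passing to main children only. We require all cores to be uniform, and define $\dim\Gamma(v)$ by \eqref{e:dimtree}. A vertex is \emph{persistent} if its core branches at infinitely many levels.

A marked tree is \emph{$t$-pure} if
\begin{enumerate}
\item[(P1)] every ray contains only finitely many side children;
\item[(P2)] $\dim\Gamma(v)\leq t$ for all $v$;
\item[(P3)] every persistent vertex has a descendant $v$ with $\dim\Gamma(v)=t$.
\end{enumerate}
\end{definition}

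Marked trees converge if, for each $n$, their first $n$ levels are eventually constant. They form a compact metrizable space.

We start by organizing the words of positive measure into a hierarchy. Let $L_0=1$, and let $\iW_0$ consist of the one-letter word $1$. Given $L_{i-1}$ and $\iW_{i-1}$, we will choose a multiple $n_i$ of $\eps_i^{-3}$ and put $L_i=n_iL_{i-1}$. Cut each word $w$ of length $L_i$ into words $w^0,\dots,w^{n_i-1}$ of length $L_{i-1}$. Let $\iW_i$ consist of those $w$ for which $\nu([w])>0$ and at least $(1-\eps_i^3)n_i$ of the $w^j$ belong to $\iW_{i-1}$.

The $n_i$ can be chosen so that all $\iW_i$ are non-empty. Indeed, let $\nu_0=\nu$. Suppose that $\nu_{i-1}$ is carried by $\supp\nu$, is ergodic for $T^{L_{i-1}}$, and gives the event $x\restriction L_{i-1}\in\iW_{i-1}$ probability greater than $1-\eps_i^3$. By the ergodic theorem, for large $n_i$ it gives the event $x\restriction L_i\in\iW_i$ probability greater than $1-\eps_{i+1}^3$. Let $\nu_i$ be an ergodic component for $T^{L_i}$ that has this property and is carried by $\supp\nu$.

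For $w\in\iW_i$ with $i\geq1$ fix a set $J(w)$ of exactly $(1-\eps_i^3)n_i$ indices $j$ with $w^j\in\iW_{i-1}$. Call an index $j$ \emph{good} if
\begin{equation}\label{e:good}
\#\big([j,j+k)\setminus J(w)\big)\leq\eps_ik\quad\text{for all }1\leq k\leq n_i-j.
\end{equation}
Here and below, intervals of indices consist of integers. Good indices belong to $J(w)$. Going from left to right, we can cover the other indices by disjoint intervals violating \eqref{e:good}, so there are at most $\eps_i^2n_i$ of them. Let $J'(w)$ consist of the first $(1-\eps_i)n_i$ good indices. Then
\begin{gather}
n_i-1-j\geq\eps_in_i/2\quad\text{for all }j\in J'(w),\label{e:end}\\
\#\big([0,k)\setminus J'(w)\big)\leq\eps_ik+\eps_i^2n_i\quad\text{for all }k\leq n_i.\label{e:prefix}
\end{gather}

\begin{definition}
Let $w\in\iW_i$ and $m\geq0$. A position $p\in[0,L_i)$ is \emph{$m$-safe in $w$} if $i\leq m$, or if $p=jL_{i-1}+p'$ where $j\in J'(w)$ and $p'$ is $m$-safe in $w^j$.

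We define two sequences of \emph{weights} of length $L_i$. The sequence $P^*(w)$ equals $q^*$ at the $0$-safe positions and $0$ elsewhere. If $i=0$, let $P(w)=(q)$. If $i\geq1$, we obtain $P(w)$ by replacing each $w^j$ with
\[
P(w^j)\text{ if }j\in J'(w),\qquad P^*(w^j)\text{ if }j\in J(w)\setminus J'(w),\qquad\text{zeros if }j\notin J(w).
\]
We extend $P(w)$ by zeros beyond its end.
\end{definition}

Unfolding the recursion, $P(w)$ is a concatenation of letters $q$, zeros, and \emph{starred pieces} $P^*(u)$. Here $u\in\iW_k$, with $k<i$, is the segment of $w$ at the same place. Weights are positive only where $w$ has the letter $1$. By induction on $i$,
\begin{equation}\label{e:dichotomy}
\begin{gathered}
\text{a position of positive weight that is not $m$-safe}\\
\text{lies in a starred piece of length at least $L_m$.}
\end{gathered}
\end{equation}

The average weights $\theta_i$ of $P(w)$ and $\theta_i^*$ of $P^*(w)$ over $[0,L_i)$ depend only on $i$, and
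\[
\theta_i^*=(1-\eps_i)\theta_{i-1}^*,\qquad\theta_i=(1-\eps_i)\theta_{i-1}+(\eps_i-\eps_i^3)\theta_{i-1}^*.
\]
Thus $\theta_i/\theta_i^*=\theta_{i-1}/\theta_{i-1}^*+\eps_i+\eps_i^2$. The choice of $q$ and $q^*$ gives
\begin{equation}\label{e:theta}
\theta_i\leq\theta_i^*\quad\text{and}\quad\lim_i\theta_i=\lim_i\theta_i^*=b.
\end{equation}

\begin{lemma}\label{l:weights}
Let $w\in\iW_i$, and let $y$ be the total weight of $I=[p,p+n)$ in $P(w)$.
\begin{enumerate}[(i)]
\item We have $y\leq\theta_l^*n+2q^*L_l$ for every $l$.
\item If $p$ is $m$-safe and $p+n\leq L_i$, then $y\geq(b-o(1))n$ as $n\to\infty$, where the error term depends only on $m$ and $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the intervals $[jL_l,(j+1)L_l)$ \emph{$l$-blocks}. For $l\leq i$ an $l$-block either carries only zeros, in which case we call it \emph{dead}, or carries $P(u)$ or $P^*(u)$ for some $u\in\iW_l$. This gives (i) for $l\leq i$. For $l>i$ it follows from $y\leq q^*L_i$.

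For (ii) let $l$ be minimal such that $I$ lies in one $l$-block. As $n\leq L_l$, we have $l\to\infty$ when $n\to\infty$, and we may assume that $l\geq m+2$. Put $\eps=\eps_{l-1}$ and $L=L_{l-1}$. Both the $l$-block and the $(l-1)$-block of $p$ carry a sequence of the form $P(u)$, and in both of them $p$ lies in a subblock with index in $J'(u)$. Since $I$ leaves the $(l-1)$-block of $p$, inequality \eqref{e:end} yields
\[
n\geq\eps L/2,\quad\text{and so}\quad L_{l-2}\leq\eps^3L\leq2\eps^2n.
\]
We estimate the total length of the dead $(l-2)$-blocks contained in $I$, in three parts.

Those in the $(l-1)$-block of $p$ have total length at most $\eps(n+L_{l-2})$ by \eqref{e:good}.

Next, $I$ meets $k\leq n/L+2$ of the $(l-1)$-blocks, and by \eqref{e:good} at most $\eps_lk$ of them are dead. If any is dead, then $k\geq1/\eps_l\geq4$, and so $k\leq2n/L$. Hence the dead $(l-1)$-blocks contribute at most $2\eps_ln$.

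There are at most $n/L+1$ remaining $(l-1)$-blocks meeting $I$, and each meets $I$ in an initial part. Subblocks with index in $J'(u)$ are dead in neither $P(u)$ nor $P^*(u)$. So by \eqref{e:prefix} these blocks contribute at most $\eps n+\eps^2(n+L)\leq4\eps n$.

Thus all but $O(\eps n)$ positions of $I$ lie in $(l-2)$-blocks that are contained in $I$ and have average weight at least $\theta_{l-2}$. Now \eqref{e:theta} implies (ii).
\end{proof}

\begin{definition}
Let $w\in\iW_i$ and $p\in\omega$. By recursion on $i$, a marked tree \emph{follows} $(w,p)$ if the following hold.
\begin{enumerate}
\item The vertices of level $j$ in the core of the root have $k_j$ main children, where the $k_j$ satisfy \eqref{e:round} with $\kappa_j=\rho^{-P(w)(p+j)}$.
\item Such a vertex has a side child if and only if $P(w)(p+j)=q^*$. In this case $p+j$ corresponds to a $0$-safe position $p'$ of a starred piece $P^*(u)$, and the subtree rooted at the side child follows $(u,p'+1)$.
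\end{enumerate}
Let $\iF$ be the closure of the set of marked trees that follow some pair.
\end{definition}

By Fact~\ref{f:round} and \eqref{e:rho}, every pair is followed by some marked tree. By induction on $i$,
\begin{equation}\label{e:fit}
\begin{gathered}
\text{a tree following $(w,p)$ can branch at level $j$}\\
\text{only if $p+j<\length(w)$ and $w(p+j)=1$.}
\end{gathered}
\end{equation}
If $\iT$ follows a pair, then so does each $\iT[v]$. Hence $\iT\in\iF$ implies $\iT[v]\in\iF$. The next lemma is the key step.

\begin{lemma}\label{l:pure}
Every $\iT\in\iF$ is $b$-pure.
\end{lemma}
\begin{proof}
Let $\iT_n\to\iT$, where $\iT_n$ follows $(w_n,p_n)$. It is enough to check (P2) and (P3) at the root. There (P2) follows from Lemma~\ref{l:weights}(i), \eqref{e:round}, and \eqref{e:theta}.

For (P1) let $v$ and $v'$ be consecutive side children on a ray, and let $D=|v'|-|v|$. Since $L_l\geq\eps_l^{-3}$, we can fix $l\geq1$ with $\eps_lL_l/2\geq D$. For large $n$ the tree $\iT_n[v]$ follows a pair $(u,p+1)$ in which $p$ is $0$-safe in $u$. The side child $v'$ arises from the starred piece of $P(u)$ containing $p+D$. This piece has length at most $L_l$. That is clear if $\length(u)\leq L_l$. Otherwise, by \eqref{e:end}, the position $p+D$ lies in the $l$-block of $p$, and this block is not contained in a starred piece because $p$ is $0$-safe. By \eqref{e:fit}, the tree $\iT_n[v']$ does not branch beyond level $L_l$. The same then holds for $\iT[v']$, and (P1) follows.

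For (P3) assume that the root is persistent. Moving down its core, we may assume that it branches, so $P(w_n)(p_n)>0$ for large $n$. Persistence and \eqref{e:fit} imply that $\length(w_n)-p_n\to\infty$. If for some $m$ infinitely many $p_n$ are $m$-safe in $w_n$, then the core of the root has dimension at least $b$ by Lemma~\ref{l:weights}(ii).

Otherwise, by \eqref{e:dichotomy}, for large $n$ the position $p_n$ corresponds to a $0$-safe position $p'_n$ of a starred piece $P^*(u_n)$, where $\length(u_n)\to\infty$. So the root has a side child $v$, and $\iT_n[v]$ follows $(u_n,p'_n+1)$. By \eqref{e:end} we have $\length(u_n)-p'_n\to\infty$. Hence $\dim\Gamma(v)\geq b$ by Lemma~\ref{l:weights}(ii). In both cases (P2) gives equality.
\end{proof}

We say that a tree \emph{fits} a word $w$ if it does not branch at any level $j<\length(w)$ with $w(j)=0$.

\begin{lemma}\label{l:family}
There is a continuous family of marked trees $\iG_\xi$ $(\xi\in2^\omega)$ such that
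\begin{enumerate}[(i)]
\item for each $n$ all $\iG_\xi$ fit one word $w_n\in2^n$ with $\nu([w_n])>0$;
\item $\iG_\xi$ is $\overline\varphi(\xi)$-pure, and the core of its root has dimension $\overline\varphi(\xi)$;
\item every limit of trees $\iG_{\xi_n}[v_n]$ with $|v_n|\to\infty$ is $b$-pure.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $i$ take $u_i\in\iW_i$, a $0$-safe position $p_i$ in $u_i$, and a tree following $(u_i,p_i)$. Let $\iG\in\iF$ be a subsequential limit of these trees. Since $L_i-p_i\to\infty$, property \eqref{e:fit} shows that $\iG$ fits words of positive measure of every length. Let $k_j$ be the branching numbers of the core of its root, and put $y(I)=\sum_{j\in I}\log_{1/\rho}k_j$. By Lemma~\ref{l:weights}, for every $\eta>0$ there is a $c_\eta$ such that
\begin{equation}\label{e:y}
y(I)\leq(b+\eta)\#I+c_\eta\text{ for all intervals }I,\quad\text{and}\quad y([0,n))=bn+o(n).
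\end{equation}

Fix $\xi$. For $k\geq0$ let $I_k$ consist of the first $\lfloor(2k+1-\sqrt k)\varphi(\xi\restriction k)/b\rfloor$ elements of $[k^2,(k+1)^2)$. Then $H=\bigcup_kI_k$ has density $\overline\varphi(\xi)/b$. We obtain $\iG_\xi$ by pruning $\iG$. A vertex $v$ keeps all its children if $|v|\in I_k$ for some $k$ and the vertex of level $k^2$ on the path to $v$ lies in the core of the root. Otherwise $v$ keeps only its first main child. Cores remain uniform, $\iG_\xi$ depends continuously on $\xi$, and (i) holds.

Both $[0,n)\cap H$ and $[0,n)\setminus H$ are unions of $O(\sqrt n)$ intervals. By \eqref{e:y}, on each of these two sets $y$ is at most $b$ times the cardinality plus $o(n)$, while the two values add up to $bn+o(n)$. Hence $y([0,n)\cap H)=\overline\varphi(\xi)n+o(n)$, so the core of the root of $\iG_\xi$ has dimension $\overline\varphi(\xi)$. A vertex outside this core has only finitely many branching descendants. This proves (ii).

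For (iii) note that a single ray is $b$-pure, and that putting a path in front of the root does not affect purity. So we may assume that each $v_n$ branches. Then $|v_n|$ lies in the interval $I_{k(n)}$ belonging to $\xi_n$, where $k(n)\to\infty$. The tree $\iG_{\xi_n}[v_n]$ agrees with $\iG[v_n]$ until the end of this interval, and then it does not branch for at least $\sqrt{k(n)}$ levels. So the limit either has finitely many branching vertices or belongs to $\iF$. In the first case it is trivially $b$-pure, and in the second case Lemma~\ref{l:pure} applies.
\end{proof}

\subsection{A countable subset of $K$}
We now transplant the trees $\iG_\xi$ into $K$, which is done in Lemma~\ref{l:skeleton}. First we describe how the limit sets of pure trees meet $Q$.

\begin{definition}
A $\rho$-embedding of a marked tree is \emph{$W$-guarded} if every branching vertex is guarded with respect to $W$ and all guards are main children. If $X$ is its limit set, let $X^+$ be the set of points whose ray contains infinitely many branching vertices.
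\end{definition}

The boundary of $Q$ is the union of the open faces
\[
\Phi_\sigma=\{x:x_i=0\text{ if }\sigma_i=1,\ \ x_i=1\text{ if }\sigma_i=-1,\ \ 0<x_i<1\text{ if }\sigma_i=0\}.
\]
If $x\in\Phi_\sigma$, then $Q^\circ\subset x+V_\sigma$, and these two sets agree near $x$.

\begin{lemma}\label{l:faces}
Let $X$ be the limit set of a $W$-guarded embedding of a $t$-pure tree.
\begin{enumerate}[(i)]
\item The set $X\setminus X^+$ is countable, $\dim_H X\leq t$, and $\dim_H(X\cap U)=t$ for every open set $U$ meeting $X^+$.
\item If $X^+\cap Q^\circ=\emptyset$ and $\sigma\in\Sigma_0$, then $X\cap\Phi_\sigma$ is countable.
\end{enumerate}
\end{lemma}
\begin{proof}
A ray with finitely many branching vertices is determined by one of its vertices, so $X\setminus X^+$ is countable. By (P1), the set $X$ is the union of the limit sets of the countably many cores, so $\dim_H X\leq t$ by (P2). Also by (P1), all deep enough vertices on the ray of a point of $X^+$ are persistent. Now (P3) completes the proof of (i).

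For (ii) let $x\in X^+\cap\Phi_\sigma$, and let $v$ be a deep enough branching vertex on its ray. Suppose that the ray continues to an ordinary child. By (G1) some guard $g$ satisfies $B_g\subset x+V_\sigma$, and hence $B_g\subset Q^\circ$. But $g$ is a main child of a persistent vertex, so $B_g$ meets $X^+$, a contradiction. Therefore, from some vertex on, the ray passes from every branching vertex to a guard. Take $i$ with $\sigma_i\neq0$. Then $e_i\in\Sigma_0$, and the $i$th coordinate is constant on $\Phi_\sigma$. By (G2), at most one guard of each vertex has a ball meeting $\Phi_\sigma$. So $x$ is determined by one vertex of its ray, and (ii) follows.
\end{proof}

\begin{lemma}\label{l:skeleton}
There is a countable compact set $S\subset K$ with the following properties.
\begin{enumerate}[(i)]
\item For every $t\in A$ there is a non-empty blow-up $\hS\subset Q^\circ$ of $S$, with ratios tending to infinity, such that $\dim_H\hS=t$.
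\item Let $(\hS,\hK)$ be a blow-up of $(S,K)$ with $\hS$ uncountable. Then $\Sigma(\hS,\hS)\subset\Sigma_0$ and $\Sigma(\hS,\hK)\subset\Sigma_1$. Moreover, there is a $t\in A$ such that for every $R>0$ we have
\[
\hS\cap B(0,R)\subset X\subset\hS,
\]
where $X$ is the limit set of some $\hK$-guarded embedding of a $t$-pure tree.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n\geq1$, and let $w_n$ be as in Lemma~\ref{l:family}. As $\nu$ is ergodic, there are words $u,u'$ of length at least $n$ such that the concatenation $u1u'w_n$ has positive measure. In a realization of this word take a vertex of level $\length(u)$ and two of its children. Below each child we find a realization of $w_n$. These two realizations have the same root radius $r$ and lie in one ball of radius $2\rho^n$. Their root balls are at distance at least $\rho^{-n}r$.

Since $Y$ is a blow-up of $K$, there is a magnification $f_n$ such that
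\begin{equation}\label{e:approx}
|\dist(y,f_n(K))-\dist(y,Y)|\leq\rho^nr\quad\text{whenever }\dist(y,F)\leq nr.
\end{equation}
Apply $f_n^{-1}$ to the two realizations, and let $r_n$ be their new root radius. Put $F_n=f_n^{-1}(F)$ and $Y_n=f_n^{-1}(Y)$. By \eqref{e:approx}, the ball of each leaf now meets $K$.

Along an infinite set $N$ of indices, the two trees shrink to a point $x_\infty\in K$. For $n\in N$ keep one of them whose root ball $B_n$ satisfies
\[
d_n=\dist(x_\infty,B_n)\geq\rho^{-n}r_n/2.
\]
Then $B_n\subset B(x_\infty,2d_n)$. Thinning $N$, we may assume that $d_{n'}\leq d_n/4$ whenever $n<n'$ are in $N$. Hence
\begin{equation}\label{e:sep}
\dist(B_n,B_{n'})\geq d_n/2\quad\text{for all distinct }n,n'\in N.
\end{equation}

Let $\{\xi_n\}_{n\in N}$ be dense in $2^\omega$. The tree $\iG_{\xi_n}$ fits $w_n$. Its branching vertices have at most $\rho^{-s}$ children, of which at least $3^d$ are main. So we can identify its first $n$ levels with a subtree of the kept tree in such a way that, at each branching vertex, every guard and at least one ordinary child are used as main children. Choose a point of $K$ in the ball of each leaf of this subtree, and let $S_n$ be the set of these points. Define
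\[
S=\{x_\infty\}\cup\bigcup_{n\in N}S_n.
\]

For (i) let $t=\overline\varphi(\xi)$. Take indices $n\to\infty$ with $\xi_n\to\xi$, and magnify $B_n$ onto $[1/4,3/4]^d$. As $d_n/r_n\to\infty$, the rest of $S$ escapes to infinity. Along a subsequence we obtain the limit set of a $\rho$-embedding of $\iG_\xi$. It has dimension $t$ by Lemma~\ref{l:family}(ii).

For (ii) let $(\hS,\hK)$ arise from magnifications $\psi_k$ with ratios $\lambda_k$. We pass to subsequences freely, and may assume that $\psi_k(x_\infty)$ converges in $\R^d\cup\{\infty\}$. Being uncountable, $\hS$ has a non-isolated point $x$ different from this limit. Write $x=\lim_k\psi_k(x_k)$ with $x_k\in S_{n_k}$. Then $\lambda_kd_{n_k}$ is bounded away from $0$. By \eqref{e:sep}, every $x'\in\hS\setminus\{x\}$ close enough to $x$ is also a limit of points of $\psi_k(S_{n_k})$. The points of $S_n$ are at least $\rho^nr_n$ apart, so
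\[
\limsup_k\lambda_k\rho^{n_k}r_{n_k}\leq|x-x'|\leq\liminf_k2\lambda_kr_{n_k}.
\]
Hence $\lambda_k\rho^{n_k}r_{n_k}\to0$, while $\lambda_kr_{n_k}$ is bounded away from $0$. It follows that $n_k\to\infty$ and $\lambda_kd_{n_k}\to\infty$. Now \eqref{e:sep} and \eqref{e:approx} give
\[
\hS=\lim_k\psi_k(S_{n_k})\subset\lim_k\psi_k(F_{n_k})\quad\text{and}\quad\hK=\lim_k\psi_k(Y_{n_k}).
\]
This proves the two inclusions for $\Sigma$.

If $\lambda_kr_{n_k}$ is bounded along a subsequence, let $v_k$ be the root. We may then assume that $\xi_{n_k}\to\xi$, and we put $t=\overline\varphi(\xi)$. Otherwise $\lambda_kr_{n_k}\to\infty$, and we put $t=b$. In this case, given $R>|x|$, let $v_k$ be the deepest vertex with $x_k\in B_{v_k}$ and $\lambda_kr_{v_k}\geq2R$. Then $|v_k|\to\infty$, and for large $k$ the images of the other balls of this level miss $B(0,2R)$.

In both cases $n_k-|v_k|\to\infty$, and we may assume that the trees $\iG_{\xi_{n_k}}[v_k]$ converge. The limit is $t$-pure by Lemma~\ref{l:family}. By a diagonal argument we may also assume that the magnified balls, the choices of guards, and the points in (G3) converge. All conditions involved are closed, so we get a $\hK$-guarded embedding. Its limit set is $X=\lim_k\psi_k(S_{n_k}\cap B_{v_k})$, which is as required.
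\end{proof}

\subsection{Raising the minimum and proving the Main Theorem}
The set $S$ will settle the case $\min A=0$. For a positive minimum we add regular sets to $S$ along a Whitney decomposition of $K\setminus S$. The regular sets themselves are built as in \cite{CWW}.

\begin{lemma}\label{l:fill}
Let $S\subset K\subset\R^d$ be non-empty compact sets, $0<a<\dim_L K$, and $0<\eta<1$. Then there is a compact set $C$ with $S\subset C\subset K$ such that every blow-up $(\hS,\hC,\hK)$ of $(S,C,K)$ satisfies
\begin{enumerate}[(i)]
\item $\dist(y,\hC)\leq\eta\dist(y,\hS)$ for all $y\in\hK$;
\item $\dim_H(\hC\setminus\hS)\leq a$, and $\dim_H(\hC\cap U)\geq a$ for every open set $U$ meeting $\hC$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $a<\dim_L K$, there is a $\tau\in(0,1/2)$ such that for all $y\in K$ and $0<r\leq\diam K$ the set $K\cap B(y,r/2)$ contains at least $2\tau^{-a}$ points at mutual distance at least $4\tau r$. Apply Fact~\ref{f:round} with $\kappa_j=\tau^{-a}$. The uniform tree with the resulting branching numbers has a $\tau$-embedding with root ball $B(y,r)$ and centers in $K$. Its limit set $X(y,r)\subset K$ carries a uniformly distributed measure $\mu$ of total mass $r^a$, and
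\[
\Lambda^{-1}\delta^a\leq\mu(B(x,\delta))\leq\Lambda\delta^a\quad\text{for all }x\in X(y,r)\text{ and }0<\delta\leq r,
\]
where $\Lambda$ does not depend on $y$ and $r$. Taking weak limits of the rescaled measures, we obtain the following.
\begin{itemize}
\item[$(*)$] If magnified images of sets $X(y,r)$ converge, and the magnified radii are bounded away from $0$, then every non-empty relatively open subset of the limit has Hausdorff dimension $a$.
\end{itemize}

For $k\in\Z$ let $D_k$ be a maximal $\eta2^{-k-1}$-separated subset of $\{y\in K:2^{-k}<\dist(y,S)\leq2^{1-k}\}$. Define
\[
C=S\cup\bigcup_{k\in\Z}\bigcup_{y\in D_k}X(y,\eta2^{-k-1}).
\]
The points of the pieces with index $k$ are at distance between $2^{-k-1}$ and $2^{2-k}$ from $S$, so $C$ is compact. The inequality in (i) holds for $(S,C,K)$, and it passes to blow-ups.

Let $(\hS,\hC,\hK)$ arise from magnifications $\psi_n$. Let $x\in\hC\setminus\hS$ and $0<3\delta<\dist(x,\hS)$. For large $n$, the magnified pieces meeting $B(x,\delta)$ have radii comparable to $\dist(x,\psi_n(S))>3\delta$. Their number is bounded because the sets $D_k$ are separated. By $(*)$, all small neighborhoods of $x$ in $\hC$ have dimension $a$.

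It remains to prove the lower bound near a point $x\in\hC$ outside the closure of $\hC\setminus\hS$. By (i) and $\eta<1$, the sets $\hK$, $\hC$, and $\hS$ agree near $x$. Apply $(*)$ to sets $\psi_n(X(y_n,r_n))\subset\psi_n(K)$ with $\psi_n(y_n)\to x$ and a small fixed magnified radius. This completes the proof.
\end{proof}

\begin{theorem}[Main Theorem]\label{t:main}
Let $K\subset\R^d$ be a non-empty compact set, and let $A$ be admissible with $a=\min A$ and $b=\max A$. Assume that $b<\dim_A K$, and that $a=0$ or $a<\dim_L K$. Then there is a compact set $C\subset K$ such that
\[
\Delta^\circ(C)=A\quad\text{and}\quad A\subset\Delta(C)\subset A\cup(a,d-2].
\]
If $a=0$, then $C$ is countable and $\Delta(C)=A$.
\end{theorem}
\begin{proof}
If $b=0$, take a singleton. Otherwise let $S$ be given by Lemma~\ref{l:skeleton}. If $a=0$, let $C=S$. If $a>0$, let $C$ be given by Lemma~\ref{l:fill} with $\eta=\rho^2/2$.

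Let $E\in\iM_C$, and let $(\hS,\hC,\hK)$ be a blow-up of $(S,C,K)$ satisfying \eqref{e:sandwich}. Then
\begin{equation}\label{e:max}
\begin{aligned}
\dim_H(E\cap Q^\circ)&=\max\{a,\dim_H(\hS\cap Q^\circ)\},\\
\dim_H E&=\max\{a,\dim_H(\hS\cap E)\}.
\end{aligned}
\end{equation}
This is trivial if $a=0$, and it follows from Lemma~\ref{l:fill}(ii) if $a>0$. The blow-ups in Lemma~\ref{l:skeleton}(i) therefore show that $A\subset\Delta^\circ(C)$ and $A\subset\Delta(C)$.

We turn to the opposite inclusions. If $\hS$ is countable, then both numbers in \eqref{e:max} equal $a$. Otherwise take $t\in A$ and $X$ from Lemma~\ref{l:skeleton}(ii) with $R=1$, so that $\hS\cap Q=X\cap Q$. If $X^+$ meets $Q^\circ$, then both numbers equal $t$ by Lemma~\ref{l:faces}(i). So assume that $X^+\cap Q^\circ=\emptyset$. Then $X\cap Q^\circ$ is countable and $\dim_H(E\cap Q^\circ)=a$. This proves that $\Delta^\circ(C)=A$, and it remains to examine the faces of $Q$.

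First let $a=0$. Then $\hS=\hC$ meets $Q^\circ$. So if $X$ meets $\Phi_\sigma$, then $\sigma\in\Sigma(\hS,\hS)\subset\Sigma_0$. By Lemma~\ref{l:faces}(ii), the set $E$ is countable. Hence $\Delta(C)=A$.

Now let $a>0$, and suppose that $\dim_H E>\max\{a,d-2\}$. We show that $\dim_H E=t$. By \eqref{e:max} and Lemma~\ref{l:faces}(ii), the set $X^+$ meets a face $\Phi_\sigma$ of dimension $d-1$ with $\sigma=\pm e_i\notin\Sigma_0$. Since $\Sigma(\hS,\hS)\subset\Sigma_0$, the set $\hS$ lies in the hyperplane spanned by $\Phi_\sigma$. So $X\cap\Phi_\sigma$ is relatively open in $X$, and $\dim_H(X^+\cap\Phi_\sigma)=t$. It is enough to prove that $X^+\cap\Phi_\sigma\subset E$.

As $\hK$ meets $Q^\circ$, we have $\sigma\in\Sigma(\hS,\hK)\subset\Sigma_1$. Let $x\in X^+\cap\Phi_\sigma$, and let $v$ be a branching vertex on its ray. The ball of an ordinary child of $v$ meets $X$, so its center is within $\rho r_v$ of the hyperplane. Thus (G3) gives a point $y\in\hK$ with
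\[
|y-x|\leq2r_v/\rho\quad\text{and}\quad\sigma_i(y_i-x_i)\geq2\rho r_v.
\]
By Lemma~\ref{l:fill}(i) there is a $y'\in\hC$ with $|y'-y|\leq\eta|y-x|\leq\rho r_v$. Then $y'\in x+V_\sigma$, and $y'\to x$ as $|v|\to\infty$. Hence $y'\in\hC\cap Q^\circ\subset E$ if $v$ is deep enough. As $E$ is closed, $x\in E$, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:char}]
Fact~\ref{f:circ} gives $(1)\Rightarrow(2)$, and Theorems~\ref{t:minmax} and~\ref{t:BEK} give $(3)\Rightarrow(2)$. Assume (2). If $(a,b)\notin\partial R_K$, then $(a,b)$ is an interior point of $R_K$. So some compact set $K'\subset K$ has $\dim_L K'>a$ and $\dim_A K'>b$, and we apply Theorem~\ref{t:main} to $K'$. If $a=0$ and $b\neq\dim_A K$, then $b<\dim_A K$, and we apply it to $K$.
\end{proof}

\begin{remark}\label{r:metric}
Lemmas~\ref{l:faces}--\ref{l:fill} also show that every non-empty blow-up of $C$ has Hausdorff dimension in $A$, and that each value is attained with ratios tending to infinity. This statement carries over to a compact doubling metric space $(K,\varrho)$. Blow-ups are then replaced by \emph{weak tangents}, the complete pointed Gromov--Hausdorff limits of $(C,\lambda_n\varrho,x_n)$ with $\lambda_n\to\infty$. Indeed, by Assouad's theorem \cite{As} the space $(K,\varrho^{1/2})$ has a bi-Lipschitz embedding $f$ into some $\R^d$, and $f$ doubles all the dimensions involved. Choose $f(C)\subset f(K)$ for the set $2A$. By the Arzel\`a--Ascoli theorem, the weak tangents of $(C,\varrho^{1/2})$ are, up to bi-Lipschitz equivalence, the non-empty blow-ups of $f(C)$ with ratios tending to infinity.
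\end{remark}

\section{Sharpness of the Main Theorem}\label{s:sharp}

\subsection{The critical curve}
We prove Theorem~\ref{t:critical} using sets defined by digit restrictions. For $x\in2^\omega$ let
\[
K_x=\Big\{\sum_{j\geq0}a_j4^{-j-1}:a_j\in\{0,3x(j)\}\Big\}.
\]
This is the limit set of a $\frac14$-embedded uniform tree with $2^{x(j)}$ children at level $j$. By \eqref{e:dimtree}, its non-empty open subsets have dimension $\underline\varrho(x)/2$, where $\underline\varrho(x)$ is the lower density of the ones in $x$. Let $O(x)$ be the closure of $\{T^nx:n\in\omega\}$. A non-empty blow-up of $K_x$ is a locally finite union of homothetic copies of one set $K_y$ with $y\in O(x)$, and every such $y$ occurs. Hence
\begin{equation}\label{e:Kx}
\Delta(K_x)=\{\underline\varrho(y)/2:y\in O(x)\}.
\end{equation}

A non-empty compact set $C\subset K_x$ is the limit set of a subtree. Say that $C$ is \emph{full over} a word $u$ if, for some $j$, the word $u$ occurs in $x$ at position $j$ and some vertex of level $j$ of the subtree retains all its descendants of level $j+\length(u)$. Magnifying the intervals of such vertices onto $[1/2,3/2]$, we see that
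\begin{equation}\label{e:full}
\text{if $C$ is full over $y\restriction n$ for all $n$, then $\underline\varrho(y)/2\in\Delta(C)$.}
\end{equation}
Write $|w|_1$ for the number of ones in a word $w$. Suppose that $C$ is not full over $u$, and that a word $w$ occurs in $x$ at position $j$ and contains $k$ disjoint copies of $u$. Then each vertex of level $j$ of the subtree has at most
\begin{equation}\label{e:loss}
\big(1-2^{-\length(u)}\big)^k\,2^{|w|_1}
\end{equation}
descendants of level $j+\length(w)$.

\begin{theorem}\label{t:critical}\leavevmode
\begin{enumerate}
\item For every admissible $B\subset(0,1/2)$ there is a compact set $K\subset\R$ with $\Delta(K)=B$ such that $B\subset\Delta(C)$ for all compact $C\subset K$ with $\dim_L C\geq\dim_L K$.
\item There is a compact set $K\subset\R$ with $0<\dim_L K<\dim_A K$ such that $\Delta(K)\subset\Delta(C)$ for all compact $C\subset K$ with $\dim_A C=\dim_A K$.
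\end{enumerate}
\end{theorem}
\begin{proof}
For (1) let $\alpha=2\min B$. The proof of \cite[Theorem~3.12]{BEK} provides a closed $T$-invariant set $\Omega\subset2^\omega$ in which every point has a density and whose set of densities is $2B$. It is the closure of the set of shifts of the sequences denoted there by $\psi(x)$.

Let $u$ be a segment of length $n\geq1$ of a point of $\Omega$. Put
\[
\ell(u)=\Big\lceil\frac{n^2}{\min\{\alpha,1-\alpha\}}\Big\rceil\quad\text{and}\quad\gamma(u)=\alpha+\frac{\alpha n-|u|_1}{\ell(u)}\in[0,1].
\]
Cut the sequence $(\lfloor(j+1)\gamma(u)\rfloor-\lfloor j\gamma(u)\rfloor)_{j\in\omega}$ into words $v_1,v_2,\dots$ of length $\ell(u)$, and let $W(u,k)=uv_1uv_2\cdots uv_k$. The discrepancy $\big||w|_1-\alpha\length(w)\big|$ is at most $1$ for $w=W(u,k)$, and it is $O(n)$ for every segment $w$ of $W(u,k)$. List the words $u$ as $u_1,u_2,\dots$, each infinitely often, so that $\length(u_k)\leq k$. Let
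\[
x=W(u_1,1)\,W(u_2,2)\,W(u_3,3)\cdots\quad\text{and}\quad K=K_x.
\]

The discrepancy bounds show that $x$ has density $\alpha$, and clearly $\Omega\subset O(x)$. If $y\in O(x)$ is not a shift of $x$, then some shift of $y$ is a limit of segments of the words $W(u_k,k)$ along a sequence of indices $k$. If $u_k$ is constant along a subsequence, then $y$ has density $\alpha$. Otherwise $\length(u_k)\to\infty$, $\ell(u_k)\to\infty$, and $\gamma(u_k)\to\alpha$. Then a further shift of $y$ is a limit of segments of the $u_k$ or a limit of segments of the inserted words. So it lies in $\Omega$ or has density $\alpha$. Thus $\Delta(K)=B$ by \eqref{e:Kx}, and $\dim_L K=\alpha/2$.

If $C\subset K$ is not full over one of our words $u$, then \eqref{e:loss}, applied to $w=W(u,k)$ with $k\to\infty$, gives $\dim_L C<\alpha/2$. Hence $\dim_L C\geq\alpha/2$ implies $B\subset\Delta(C)$ by \eqref{e:full}.

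For (2) take a sequence $x\in2^\omega$ without a density in which every segment recurs with bounded gaps. Such a sequence was constructed by Oxtoby \cite{Ox}. Let $K=K_x$. As the letter $1$ recurs with bounded gaps, $\dim_L K>0$. As $x$ has no density, $\dim_L K<\dim_A K$. Moreover, $\dim_A K$ is half the limit of the maximal average of a segment of $x$ of length $n$. If $C$ is not full over a segment $u$ of $x$, then \eqref{e:loss} applies to all long segments $w$ with $k$ proportional to $\length(w)$. Hence $\dim_A C<\dim_A K$. Now \eqref{e:Kx} and \eqref{e:full} finish the proof.
\end{proof}

\subsection{The edges of the cube}
The next example starts from a set of the kind used in \cite{BOR} for Theorem~\ref{t:BOR}. We place it in a plane that touches $Q$ along an edge.

\begin{theorem}\label{t:edge}
There is a compact set $K\subset\R^3$ with $\dim_L K\geq1$ and $\dim_A K>3/2$ such that $\Delta(C)\neq\{1/4,3/2\}$ for all compact $C\subset K$.
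\end{theorem}
\begin{proof}
Give the point $(h+u,h-u,z)$ the new coordinates $(u,z,h)$, and use the maximum norm in these. The plane $\Pi=\{h=0\}$ meets $Q$ in the closure of the edge $e=\{u=h=0,\ 0<z<1\}$. Near each point of $e$, the set $Q^\circ$ agrees with $\{|u|<h\}$.

Let $D\subset[0,1]$ consist of the sums $\sum_{j\geq1}a_j2^{-j}$ with $a_j\in\{0,1\}$, where $a_j=0$ whenever $100^mk\leq j<100^mk+m$ for some $k,m\geq1$. Regard $Z=D\times D$ as a subset of $\Pi$. The forced zeros have upper density less than $1/10$, so $\dim_H Z>3/2$. Runs of forced zeros of any given length recur with bounded gaps. Therefore, for each $\eta>0$ there is an $\eta'>0$ such that
\begin{equation}\label{e:gaps}
\begin{gathered}
\text{for every $R\in(0,1]$ there is an $r\in[\eta'R,R]$ such that}\\
\text{no distance in $Z$ lies in $(\eta r,r)$.}
\end{gathered}
\end{equation}
This property passes to blow-ups of $Z$. Let $Z_0\subset Z_1\subset\cdots$, where $Z_n$ is a maximal $2^{-n}$-separated subset of $Z$, and define
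\[
K=Z\cup\bigcup_{n\geq0}\big(Z_n\times[0,2^{-n}]\big).
\]
Every ball of radius $r\leq1$ centered in $K$ contains a line segment of length $r/2$ lying in $K$, so $\dim_L K\geq1$. The segments reaching height $h$ are at least $h$ apart. Hence, in any blow-up of $K$, the part off the limit of the images of $\Pi$ is covered by countably many lines.

Suppose that $C\subset K$ is compact and $\Delta(C)=\{1/4,3/2\}$. Some blow-up of $C$ has dimension $3/2$. By the last observation, after a translation it arises from magnifications preserving $\Pi$, and its intersection with $\Pi$ has dimension $3/2$. So for arbitrarily small $\delta$ this intersection contains a $\delta$-separated set $P$ with $\#P\geq\delta^{-2/5}$, lying in a rectangle of width $\delta$ in the $u$ direction and length $1$ in the $z$ direction.

Choose a ball $B$, centered in $\Pi$ and of radius $r\in[\delta,1]$, that maximizes $r^{-1/3}\#(P\cap B)$. The maximum is at least $\delta^{-2/5}$, and $\#(P\cap B)=O(r/\delta)$. Therefore $r/\delta\to\infty$ as $\delta\to0$. Magnify $B$ onto the unit ball. By maximality, the normalized counting measure on the image of $P\cap B$ gives mass at most $t^{1/3}$ to balls of radius $t\in[\delta/r,1]$. A weak limit of these measures is carried by a line of $\Pi$ parallel to $e$. After a translation within $\Pi$, we obtain a blow-up $\hC$ of $C$ with
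\[
\dim_H(\hC\cap e)\geq1/3.
\]
It lies in $\{h\geq0\}$, and its projection to $\Pi$ lies in a blow-up of $Z$.

As $\dim_L C>0$, there is a $\kappa>0$ such that for all $p\in\hC$ and all small $r$ some $p'\in\hC$ satisfies $\kappa r\leq|p-p'|\leq r/2$. Let $p\in\hC\cap e$, and take $r$ arbitrarily small from \eqref{e:gaps} with $\eta=\kappa/2$. Then the projection of $p'$ is within $\kappa r/2$ of $p$. So the coordinates of $p'$ satisfy $h\geq\kappa r>|u|$, and $p'\in Q^\circ$. Thus $\hC\cap e$ lies in the closure of $\hC\cap Q^\circ$. A microset $E$ as in \eqref{e:sandwich} therefore contains $\hC\cap e$, while it is covered by countably many lines. Hence $1/3\leq\dim_H E\leq1$, a contradiction.
\end{proof}

\section{Open problems}\label{s:open}

Theorem~\ref{t:critical} forces a prescribed analytic set into $\Delta(C)$ when the minimum is critical. We do not know whether a critical maximum can be as restrictive.

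\begin{problem}
Let $B\subset[0,1)$ be admissible. Is there a compact set $K\subset\R$ with $\Delta(K)=B$ such that $B\subset\Delta(C)$ for all compact $C\subset K$ with $\dim_A C=\dim_A K$?
\end{problem}

The proof of Theorem~\ref{t:edge} suggests that the remaining range of minima involves the dimensions of slices in the coordinate directions.

\begin{problem}
Let $d\geq3$ and let $K\subset\R^d$ be compact. Which admissible sets $A$ with $0<\min A<d-2$ and $(\min A,\max A)$ in the interior of $R_K$ are of the form $\Delta(C)$ with $C\subset K$ compact?
\end{problem}

Finally, our argument neglects countable sets, which box dimensions do not.

\begin{problem}
Does Theorem~\ref{t:main} hold for the lower and upper box dimensions of microsets?
\end{problem}

\begin{thebibliography}{99}

\bibitem{As} P.~Assouad, \emph{Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France \textbf{111} (1983), 429--448.

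\bibitem{BEK} R.~Balka, M.~Elekes, and V.~Kiss, \emph{The range of dimensions of microsets}, arXiv:2102.13059.

\bibitem{BOR} R.~Balka, V.~Orgov\'anyi, and A.~Rutar, \emph{On the uniformity and size of microsets}, arXiv:2412.20594.

\bibitem{CWW} C.~Chen, M.~Wu, and W.~Wu, \emph{Accessible values of Assouad and the lower dimensions of subsets}, arXiv:1602.02180.

\bibitem{Fa} K.~Falconer, \emph{Fractal geometry}, 3rd ed., John Wiley \& Sons, 2014.

\bibitem{Fr} J.~M. Fraser, \emph{Assouad dimension and fractal geometry}, Cambridge Tracts in Mathematics 222, Cambridge University Press, 2021.

\bibitem{FHKY} J.~M. Fraser, D.~C. Howroyd, A.~K\"aenm\"aki, and H.~Yu, \emph{On the Hausdorff dimension of microsets}, Proc. Amer. Math. Soc. \textbf{147} (2019), 4921--4936.

\bibitem{Fu} H.~Furstenberg, \emph{Ergodic fractal measures and dimension conservation}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 405--422.

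\bibitem{KOR} A.~K\"aenm\"aki, T.~Ojala, and E.~Rossi, \emph{Rigidity of quasisymmetric mappings on self-affine carpets}, Int. Math. Res. Not. IMRN (2018), no.~12, 3769--3799.

\bibitem{KS} T.~Keleti and P.~Shmerkin, \emph{New bounds on the dimensions of planar distance sets}, Geom. Funct. Anal. \textbf{29} (2019), 1886--1948.

\bibitem{MM} P.~Mattila and R.~D. Mauldin, \emph{Measure and dimension functions: measurability and densities}, Math. Proc. Cambridge Philos. Soc. \textbf{121} (1997), 81--100.

\bibitem{Ox} J.~C. Oxtoby, \emph{Ergodic sets}, Bull. Amer. Math. Soc. \textbf{58} (1952), 116--136.

\bibitem{WW} W.~Wang and S.~Wen, \emph{An intermediate value property for the Assouad dimension of metric space}, Topology Appl. \textbf{209} (2016), 120--133.

\end{thebibliography}

\end{document}
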